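\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}
\usepackage[mathscr]{eucal}
\usepackage{bbm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\mk}{{\mathbbm{k}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\C}{{\mathscr{C}}}
\newcommand{\tC}{{\underline{\mathscr{C}}}}
\newcommand{\FI}{{\mathscr{FI}}}
\newcommand{\Sy}{{\mathfrak{S}}}
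\newcommand{\Hm}{H_{\mathfrak{m}}}
\newcommand{\E}{{\mathcal{E}}}

\title[Optimal bounds of homological invariants]{Optimal bounds of homological invariants of $\FI_G$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over every commutative Noetherian ring we find the optimal upper bounds for the degrees of the local cohomology of an $\FI_G$-module in terms of its generating degree, its first homological degree, or its stable degree. The bounds depend on the characteristic. To obtain them we decide, over every field, which homology groups of chessboard complexes vanish. We also show that in characteristic 0 the injective dimension is at most the generating degree, and that this is optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The main theorem of Li's paper \cite[Theorem 1.3]{L} bounds a list of homological invariants of a finitely generated $\FI_G$-module $V$. Its bounds for the torsion degree and the regularity go back to Church and Ellenberg \cite{CE}, and their sharp form is known \cite{CE, B}. Two other items on the list leave room for improvement.
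\begin{enumerate}
\item The homologies of the finite complex of filtered modules attached to $V$ are the local cohomology modules $\Hm^i(V)$ \cite{LR}. They control the regularity \cite{NSS} and the onset of polynomial growth. For $i \geqslant 1$, Li showed that $\Hm^i(V)$ vanishes in degrees above $2\gd(V) - 2i$. The later bounds in \cite{CMNR}, and those for VI-modules in \cite{GL2}, have the same slope $-2$ in $i$.
\item Over a field of characteristic 0, Li bounded the injective dimension of a non-injective module $V$ by $\max\{2\gd(V)-1, \, \td(V)\}$.
\end{enumerate}

This paper replaces both estimates by optimal ones. In the first problem the answer depends on the coefficient ring. We show that the extremal modules come from chessboard complexes, and most of our work goes into locating the homology of these complexes in positive characteristic.

\subsection{Notation}

We fix a finite group $G$ and a nonzero commutative Noetherian ring $\mk$. As in \cite{L}, $\C$ is the skeleton of $\FI_G$ with objects $0, 1, 2, \ldots$, its $\mk$-linearization is $\tC$, and $G_n = \C(n,n) = G \wr \Sy_n$. All $\C$-modules are finitely generated; their submodules are then finitely generated too. A module is \emph{torsion} if it vanishes in large degrees, and \emph{filtered} if it has a finite filtration with factors of the form $\tC \otimes_{\mk G_n} W$.

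The \emph{torsion degree} $\td(V)$ is the top degree of the largest torsion submodule of $V$, with $\td(0) = -\infty$. Let $H_0(V)$ be the quotient of $V$ by the images of all non-invertible morphisms, and let $H_s$ be the left derived functors of $H_0$. We put $\hd_s(V) = \td(H_s(V))$ and $\gd(V) = \hd_0(V)$. The \emph{local cohomology} functors $\Hm^i$ are the right derived functors of the functor taking the largest torsion submodule, and we put
\[
h^i(V) = \td(\Hm^i(V)).
\]
The $n$-th shift of $V$ is $\Sigma_n V$. The \emph{stable degree} $\delta(V)$ is the value of $\gd(\Sigma_n V)$ for $n \gg 0$. The injective dimension is $\id(V)$.

Our bounds involve the ring only through
\[
e(\mk) = \inf \{ m \geqslant 3 \mid m \text{ is not invertible in } \mk \}.
\]
For a field of characteristic $p$ this is $p$ if $p$ is odd, $4$ if $p = 2$, and $\infty$ if $p = 0$. For $3 \leqslant e \leqslant \infty$ and integers $a, b \geqslant 0$, define
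\begin{equation} \label{kappa}
\kappa_e(a,b) = ab - \max \{ xy \mid 0 \leqslant x < a, \ 0 \leqslant y < b, \ x + y \leqslant a + b - e + 1 \},
\end{equation}
where $x, y$ are integers and $\max \emptyset = 0$. For $i \geqslant 1$, define
\[
\beta_e(d,i) = d - i + \max \{ b \geqslant 0 \mid \kappa_e(i,b) \leqslant d - i \}
\]
if $d \geqslant i$, and $\beta_e(d,i) = -\infty$ otherwise.

\begin{remark} \label{values}
For $a, b \geqslant 1$ one has
\[
\kappa_3(a,b) = a+b-1, \qquad \kappa_4(a,b) = a+b+\min\{a,b\}-2, \qquad \kappa_\infty(a,b) = ab.
\]
Hence, for $1 \leqslant i \leqslant d$,
\begin{align*}
\beta_3(d,i) & = \max\{ d-i, \ 2d-3i+1 \},\\
\beta_4(d,i) & = \max\{ d-i, \ 2d-4i+2, \ \lfloor 3d/2 \rfloor - 2i + 1 \},\\
\beta_\infty(d,i) & = d + \lfloor d/i \rfloor - i - 1.
\end{align*}
For every $e$ we have $\beta_e(d,1) = 2d-2$ and $\beta_e(d,i) \leqslant \beta_3(d,i) \leqslant 2d-2i$. The last inequality is strict whenever $1 < i < d$.
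\end{remark}

\subsection{Main results}

\begin{theorem}[Optimal bounds for homological invariants] \label{main}
Let $e = e(\mk)$ and let $V$ be a finitely generated $\C$-module.
\begin{enumerate}
\item $h^i(V) \leqslant \beta_e(\gd(V), i)$ for $i \geqslant 1$.
\item $h^i(V) \leqslant \beta_e(\hd_1(V), i+1)$ for $i \geqslant 0$.
\item $h^i(V) \leqslant \beta_e(\delta(V), i-1)$ for $i \geqslant 2$.
\item These bounds are optimal for every $\mk$ and $G$. For each $d \geqslant 1$ there is a module with $\gd(V) = d$ for which (1) is an equality for all $i$. The same holds for $\hd_1(V) = d$ in (2), and for $\delta(V) = d$ in (3).
\item Suppose that $t \geqslant 1$ and $\Hm^i(V) = 0$ for $i < t$, and put $N = \beta_e(\gd(V), t)$. Then $\hd_s(V) \leqslant N + t + s$ for $s \geqslant 1$, and $\Sigma_n V$ is filtered for $n > N$. If $\mk$ is a field, then $\dim_{\mk} V_n$ agrees with a polynomial for $n > N$.
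\item If $\mk$ is a field of characteristic 0, then $\id(V) \leqslant \gd(V)$. Equality occurs for every value of $\gd(V)$.
\end{enumerate}
\end{theorem}

The \emph{chessboard complex} $M_{d,n}$ is the simplicial complex whose faces are the placements of non-attacking rooks on a board with $d$ rows and $n$ columns. The first four statements above rest on the following theorem.

\begin{theorem}[Homology of chessboard complexes] \label{chess}
Let $\F$ be a field, and let $q, a, b \geqslant 0$ be integers with $(a,b) \neq (0,0)$. Then
\[
\widetilde{H}_{q-1}(M_{q+a, \, q+b}; \F) \neq 0 \quad \Longleftrightarrow \quad q \geqslant \kappa_{e(\F)}(a,b).
\]
\end{theorem}

\begin{remark}
Statement (1) sharpens \cite[Theorem 1.3(4)]{L}. Statement (3) sharpens the bound $h^i(V) \leqslant 2\delta(V) - 2(i-1)$ of Church, Miller, Nagpal and Reinhold \cite[Theorem 2.10]{CMNR}. By Remark \ref{values}, those bounds are attained only at the two ends of their ranges, whatever the ring. For $\FI$ in characteristic 0, the value $\beta_\infty$ can also be extracted from the local cohomology computations of Sam and Snowden \cite{SS}. The case $i = 0$ of (2) is known; see \cite{B}.

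Statement (5) improves statements (2), (5) and (6) of \cite[Theorem 1.3]{L} when $t \geqslant 2$. Statement (6) improves statement (7) there, and removes the torsion degree from it.

Each of (1)--(3) is optimal as a function of the invariant that appears in it. We do not determine the best bound when several of these invariants are prescribed together, and we do not claim that (5) is optimal.
\end{remark}

\begin{remark}
In characteristic 0, Theorem \ref{chess} follows from the work of Friedman and Hanlon \cite{FH}. Vanishing for $q < \kappa_3(a,b)$ follows from the connectivity theorem of Bj\"orner, Lov\'asz, Vre\'cica and \v{Z}ivaljevi\'c \cite{BLVZ}. Shareshian and Wachs \cite{SW} proved that theorem sharp by finding 3-torsion, and Jonsson \cite{Jo1} found 3-torsion in many further degrees. We use a theorem of \cite{SW} for nonvanishing in characteristic 3. To our knowledge, Theorem \ref{chess} is new in characteristic 2 and in characteristic $p \geqslant 5$. It shows that every prime occurs as torsion in chessboard complexes (Corollary \ref{torsion}). For the related matching complexes, torsion of orders 5, 7, 11 and 13 was detected with the help of a computer in \cite{Jo2}.
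\end{remark}

\section{Vanishing of chessboard homology}

This section proves the vanishing half of Theorem \ref{chess}. We show that a homology group of lowest degree is killed by a small symmetrizer and a small antisymmetrizer, and that the symmetric group has no such module.

In Sections 2 and 3, $\F$ is a field of characteristic $p \geqslant 0$, $e = e(\F)$ and $\kappa = \kappa_e$. We begin with some properties of $\kappa_e$, valid for every $e$.

\begin{lemma} \label{numerics}
The number $\kappa_e(a,b)$ is symmetric in $a$ and $b$, is nondecreasing in $e$, and equals $ab$ if $a + b \leqslant e$. Moreover,
\begin{enumerate}
\item $1 \leqslant \kappa_e(a,b) - \kappa_e(a,b-1) \leqslant a$ for $a, b \geqslant 1$;
\item $2\kappa_e(a,b) - \kappa_e(a,b-1) - \kappa_e(a-1,b) \leqslant e$ for $a, b \geqslant 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first sentence is clear. Write $\mu(a,b)$ for the maximum in \eqref{kappa}, and call the pairs $(x,y)$ occurring there admissible. A pair admissible for $(a,b-1)$ is admissible for $(a,b)$. If $(x,y)$ is admissible for $(a,b)$ and $y \geqslant 1$, then $(x,y-1)$ is admissible for $(a,b-1)$. Hence $0 \leqslant \mu(a,b) - \mu(a,b-1) \leqslant a-1$, which is (1).

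Put $m = a+b-e$. Statement (2) says that $2\mu(a,b) - \mu(a,b-1) - \mu(a-1,b) \geqslant m$, so we may assume $m > 0$. Then $\mu(a,b-1)$ and $\mu(a-1,b)$ are the maxima of $x(m-x)$ over the integers in $[m-b+2, a-1]$ and in $[m-b+1, a-2]$ respectively. Both intervals meet $[0,m]$. The maxima are attained at the points $x_1$ and $x_2$ of these intervals nearest to $\lfloor m/2 \rfloor$, and $0 \leqslant x_2 \leqslant x_1 \leqslant m$. The pairs $(x_1, m-x_1+1)$ and $(x_2+1, m-x_2)$ are admissible for $(a,b)$. Therefore
\[
\mu(a,b) - \mu(a,b-1) \geqslant x_1, \qquad \mu(a,b) - \mu(a-1,b) \geqslant m - x_2.
\]
Adding these gives (2).
\end{proof}

Let $C_{d,n}$ be the augmented chain complex of $M_{d,n}$ over $\F$, graded by the number of rooks. In degree $q$ it is spanned by the exterior monomials $\xi_{i_1 j_1} \wedge \cdots \wedge \xi_{i_q j_q}$ with distinct rows $i_1, \ldots, i_q$ and distinct columns $j_1, \ldots, j_q$. The differential is the derivation with $\partial \xi_{ij} = 1$. The groups $\Sy_d$ and $\Sy_n$ permute the rows and the columns. Put
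\[
H(q;a,b) = H_q(C_{q+a, \, q+b}) = \widetilde{H}_{q-1}(M_{q+a, \, q+b}; \F),
\]
and set $H(q;a,b) = 0$ for $q < 0$. Every statement below has a transpose, obtained by exchanging rows and columns.

Sorting placements by the rook in the last column gives, for $d \geqslant 1$, the standard exact sequence of complexes of $\Sy_d$-modules
\begin{equation} \label{column}
0 \to C_{d,n} \to C_{d,n+1} \to \Ind_{\Sy_{d-1}}^{\Sy_d} C_{d-1,n}[1] \to 0.
\end{equation}
Up to sign, its connecting map is induced by the inclusion $\iota: C_{d-1,n} \to C_{d,n}$. Let $X_d = \sum_{i<d} (i \ d)$ be the Jucys--Murphy element. The next lemma is a one-row version of the Laplacian computation in \cite{FH}.

\begin{lemma} \label{homotopy}
The chain maps $X_d \, \iota$ and $(d-1-n) \, \iota$ are $\Sy_{d-1}$-equivariantly homotopic.
\end{lemma}

\begin{proof}
For a monomial $z$ of degree $q$ in $C_{d-1,n}$, let $h(z) = \sum_j \xi_{dj} \wedge z$, summed over the $n-q$ empty columns of $z$. Then
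\[
(\partial h + h \partial) z = (n-q) z + \sum_{i \text{ occupied in } z} (i \ d) z.
\]
The remaining $d-1-q$ transpositions in $X_d$ fix $z$. So the right side is $X_d z - (d-1-n)z$.
\end{proof}

Let $Y_t^+ = \sum_{\sigma \in \Sy_t} \sigma$ and $Y_t^- = \sum_{\sigma \in \Sy_t} \sgn(\sigma) \sigma$, where $\Sy_t \subseteq \Sy_n$ permutes the last $t$ letters. For $t > n$ we set $Y_t^{\pm} = 0$.

\begin{lemma} \label{bottom}
Let $a, b \geqslant 1$ and $q \geqslant 0$, and suppose that $H(q';a,b) = 0$ for all $q' < q$. Put $n = q+b$, and regard $Z = H(q;a,b)$ as an $\Sy_n$-module.
\begin{enumerate}
\item $X_n$ acts on $Z$ as the scalar $b-a-1$.
\item If $t \geqslant 1$ and $H(q-t; a-1, b) = 0$, then $Y_t^+ Z = 0$.
\item If $t \geqslant 2$, $t! \neq 0$ in $\F$ and $H(q-t+1; a, b-1) = 0$, then $Y_t^- Z = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d = q+a$. Since $H_{q-1}(C_{d-1,n-1}) = 0$, the sequence \eqref{column} and its transpose show that both $H_q(C_{d,n-1}) \to Z$ and $H_q(C_{d-1,n}) \to Z$ are surjective. Thus (1) follows from the transpose of Lemma \ref{homotopy}. In (2) and (3) we may assume $t \leqslant n$.

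(2) Let $\overline{C}$ denote the coinvariants of a complex $C$ under $\Sy_t$. The chain map $Y_t^+$ factors through $\overline{C}_{d,n}$. By the surjectivity above, it suffices to show that $H_q(\overline{C}_{d-1,n}) \to H_q(\overline{C}_{d,n})$ is zero.

An element of $\Sy_t$ that stabilizes a placement fixes each of its rooks. So $\overline{C}_{d,n}$ is the chain complex of a board whose last $t$ columns are merged into one column $*$ that may hold up to $t$ rooks. Let $B \subseteq \overline{C}_{d-1,n}$ be spanned by the placements with fewer than $t$ rooks in column $*$. The quotient by $B$ is a direct sum of copies of $C_{d-1-t,n-t}[t]$. Its $q$-th homology is a sum of copies of $H(q-t;a-1,b) = 0$. Hence $H_q(B) \to H_q(\overline{C}_{d-1,n})$ is surjective. But $B \to \overline{C}_{d,n}$ is null-homotopic, by $z \mapsto \xi_{d*} \wedge z$.

(3) Filter $C_{d,n}$ by the number $u$ of rooks in the last $t$ columns. The $u$-th graded piece is a direct sum of copies of $C_{d-u,n-t}[u]$. For $u \leqslant t-2$ it is killed by the idempotent $\varepsilon = Y_t^-/t!$, because each monomial is fixed by a transposition of two empty columns. For $u = t-1$ and $u = t$, its $q$-th homology is a sum of copies of $H(q-t+1;a,b-1)$ and of $H(q-t;a,b)$ respectively, and both vanish. Thus $\varepsilon Z = H_q(\varepsilon C_{d,n}) = 0$.
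\end{proof}

We use standard facts on Specht modules $S^\lambda$ from \cite{J}. In particular, $S^\lambda$ is simple and projective if $p = 0$ or if all hook lengths of $\lambda$ are less than $p$.

\begin{lemma} \label{box}
Let $r, s \geqslant 1$, and suppose that $p = 0$ or $r+s+1 < p$. If a nonzero $\F\Sy_n$-module $Z$ is killed by $Y_{s+1}^+$ and $Y_{r+2}^-$, then $n \leqslant (r+1)s$.
\end{lemma}

\begin{proof}
Let $R$ be the rectangle with $r+1$ rows and $s$ columns. We show by induction on $m \leqslant n$ that the restriction of $Z$ to $\Sy_m$ contains some $S^\lambda$ with $\lambda \subseteq R$. The case $m = n$ is what we need, and the case $m = 0$ is trivial.

Suppose that $m < n$ and $\lambda$ has been found. A partition $\nu$ obtained by adding a node to $\lambda$ has hook lengths at most $r+s+1$. So $\Ind_{\Sy_m}^{\Sy_{m+1}} S^\lambda$ is the direct sum of the simple projective modules $S^\nu$. By Frobenius reciprocity, one of them embeds in $Z$. If $\nu \not\subseteq R$, then $\nu$ has a row of length $s+1$ or a column of length $r+2$. In characteristic 0 the corresponding symmetrizer or antisymmetrizer acts nontrivially on $S^\nu$. The same is true over $\F$, because after division by $(s+1)!$ or $(r+2)!$ it is a $p$-integral idempotent. As it is conjugate to $Y_{s+1}^+$ or $Y_{r+2}^-$, this is a contradiction.
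\end{proof}

\begin{proposition} \label{vanishing}
If $q < \kappa(a,b)$, then $H(q;a,b) = 0$.
\end{proposition}

\begin{proof}
Take a counterexample $Z = H(q;a,b) \neq 0$ with $a+b$ minimal, and then with $q$ minimal. Then $q \geqslant 0$ and $a, b \geqslant 1$, and Lemma \ref{bottom} applies. Put $n = q+b$ and
\[
r = q - \kappa(a,b-1), \qquad s = q - \kappa(a-1,b).
\]
If $s \leqslant 0$, then $H(q-1;a-1,b) = 0$ by minimality, and Lemma \ref{bottom}(2) with $t = 1$ gives $Z = 0$. So $s \geqslant 1$, and likewise $r \geqslant 1$. Since $q \leqslant \kappa(a,b) - 1$, Lemma \ref{numerics}(1) gives $r \leqslant a-1$ and $s \leqslant b-1$. In particular $a, b \geqslant 2$, and Lemma \ref{numerics}(2) gives
\[
r + s \leqslant e - 2.
\]
By minimality, $H(q-s-1;a-1,b)$ and $H(q-r-1;a,b-1)$ vanish. In particular, $Y_{s+1}^+ Z = 0$.

Suppose that $p \neq 2$. Then $p = 0$ or $r+2 \leqslant r+s+1 < p$, so $Y_{r+2}^- Z = 0$ as well. Lemma \ref{box} gives $n \leqslant (r+1)s$. This contradicts
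\[
n > q > \kappa(a,b-1) \geqslant \kappa(r+1,s) = (r+1)s.
\]

Suppose that $p = 2$. Then $e = 4$, so $r = s = 1$. Hence $\kappa(a,b)$ exceeds both $\kappa(a,b-1)$ and $\kappa(a-1,b)$ by at least 2. The formula for $\kappa_4$ in Remark \ref{values} then forces $a = b$ and $q = 3a-3$, so $n = 4a-3$. Since $Y_2^+ Z = 0$, transpositions act trivially on $Z$, and $X_n$ acts as $n - 1 = 0$. By Lemma \ref{bottom}(1) it acts as $-1$, a contradiction.
\end{proof}

\section{Nonvanishing of chessboard homology}

We now complete the proof of Theorem \ref{chess}. The first step is a reduction to the case $q = \kappa(a,b)$.

\begin{lemma} \label{raise}
If $H(q;a,b) \neq 0$ and $a \geqslant 1$, then $H(q+1;a,b) \neq 0$.
\end{lemma}

\begin{proof}
Put $d = q+a \geqslant 1$ and $n = q+b$. By \eqref{column}, the sequence
\[
H_{q+1}(C_{d+1,n+1}) \to \F\Sy_{d+1} \otimes_{\F\Sy_d} H_q(C_{d,n}) \to H_q(C_{d+1,n})
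\]
is exact. For $0 \neq z \in H_q(C_{d,n})$, the element $(X_{d+1} - (d-n)) \otimes z$ is nonzero. It lies in the kernel of the second map by Lemma \ref{homotopy}.
\end{proof}

We will detect homology by mapping into suitable representations of the row group. For a finite dimensional $\F\Sy_d$-module $A$, put
\[
\E^q(A,n) = \Hom_{D(\F\Sy_d)}(C_{d,n}, A[q]),
\]
computed in the derived category. Thus $\E^q(A,0) = H^q(\Sy_d; A)$. For $d \geqslant 1$, the restriction of $A$ to $\Sy_{d-1}$ is $\Res A = \bigoplus_j E_j A$, where $E_j A$ is the generalized eigenspace of $X_d$ for the eigenvalue $j$ in the prime field. The sequence \eqref{column} yields an exact sequence
\begin{equation} \label{les}
\E^q(A,n+1) \xrightarrow{\ \pi \ } \E^q(A,n) \xrightarrow{\ \rho \ } \E^q(\Res A, n) \to \E^{q+1}(A,n+1).
\end{equation}

\begin{lemma} \label{rules}
Let $A$ be an $\F\Sy_d$-module with $d \geqslant 1$.
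\begin{enumerate}
\item Suppose that $d = q+a$ and $\E^q(A,q+b) \neq 0$, with $a, b \geqslant 0$. Then $q \geqslant \kappa(a,b)$. If equality holds, then $H(q;a,b) \neq 0$.
\item If $E_{d-1-n}A = 0$, then $\pi: \E^q(A,n+1) \to \E^q(A,n)$ is surjective.
\item If $j \neq d-1-n$ in $\F$ and $\E^q(E_j A, n) \neq 0$, then $\E^{q+1}(A,n+1) \neq 0$.
\item If $\E^q(\Res A,n) \neq 0$, then $\E^q(A,n) \neq 0$ or $\E^{q+1}(A,n+1) \neq 0$.
\item If $\pi: \E^q(\Res A,n+1) \to \E^q(\Res A,n)$ is nonzero, then $\E^{q+1}(A,n+2) \neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the complex $C_{d,q+b}$ must have homology in some degree $q-u$ with $u \geqslant 0$. Proposition \ref{vanishing} gives $q - u \geqslant \kappa(a+u,b+u) \geqslant \kappa(a,b)$, and both claims follow.

Let $I$ be an injective resolution of $A$ over $\F\Sy_d$; it is also one over $\F\Sy_{d-1}$. Up to sign, $\rho$ sends a chain map $f: C_{d,n} \to I[q]$ to $f\iota$. By Lemma \ref{homotopy}, $X_d f \iota = f X_d \iota$ is homotopic to $(d-1-n) f\iota$. So the image of $\rho$ lies in the summand $\E^q(E_{d-1-n}A, n)$. Now (2), (3) and (4) follow from \eqref{les}.

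For (5), note that the inclusion $C_{d-1,n} \to C_{d,n+1}$ is $\Sy_{d-1}$-equivariantly null-homotopic, by $z \mapsto \xi_{d,n+1} \wedge z$. Hence the composite
\[
\E^q(A,n+1) \xrightarrow{\ \rho \ } \E^q(\Res A,n+1) \xrightarrow{\ \pi \ } \E^q(\Res A,n)
\]
is zero. So this $\rho$ is not surjective, and \eqref{les} gives the claim.
\end{proof}

The \emph{residue} of the node in row $i$ and column $j$ of a partition is $j - i \in \F$.

\begin{lemma} \label{rectangle}
Let $r, s \geqslant 1$, and suppose that $p = 0$ or $p > r+s$. Then $\E^{rs}(S^{(r^{s+1})}, s(r+1)) \neq 0$.
\end{lemma}

\begin{proof}
For partitions inside the rectangle $(r^{s+1})$, the Specht modules are simple and projective. They restrict by the classical branching rule, with $X_d$ acting by the residue of the removed node.

We show by induction that $\E^{jr}(S^{(r^{j+1})}, j(r+1)) \neq 0$ for $0 \leqslant j \leqslant s$. For $j = 0$ this group is $H^0(\Sy_r;\F)$. To pass from $j$ to $j+1$, add the $r$ nodes of a new row one at a time, applying Lemma \ref{rules}(3) each time. This is allowed: the residues are $-j-1, \ldots, r-j-2$, while the excluded value is always $r-j$, and $2, \ldots, r+1$ are nonzero in $\F$. We obtain $\E^{(j+1)r}(S^{(r^{j+2})}, j(r+1)+r) \neq 0$. Now $d-1-n = r-j-1$, whereas the only removable node has residue $r-j-2$. So Lemma \ref{rules}(2) adds one more column.
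\end{proof}

\begin{proposition} \label{nonvanishing}
For $a, b \geqslant 1$ one has $H(\kappa(a,b);a,b) \neq 0$.
\end{proposition}

\begin{proof}
By Lemmas \ref{rectangle} and \ref{rules}(1), $H(ab;a,b) \neq 0$ over $\mathbb{Q}$. By universal coefficients the same holds over every field. So we may assume $\kappa(a,b) < ab$. Then $p > 0$, $a, b \geqslant 2$ and $a+b > e$. We treat three cases, using the symmetry between $a$ and $b$ in each.

\medskip
\emph{Case $p = 3$.} By \cite[Theorem 1.7(i)]{SW}, if $m \leqslant n \leqslant 2m-5$ and $m+n \equiv 1 \pmod 3$, then $\widetilde{H}_{(m+n-4)/3}(M_{m,n};\mathbb{Z}) \cong \mathbb{Z}/3$. For $2 \leqslant a \leqslant b$, take $m = 2a+b-1$ and $n = a+2b-1$. This gives $H(a+b-1;a,b) \neq 0$.

\medskip
\emph{Case $p = 2$.} Assume $a \leqslant b$, and let $\mathbf{1}_d$ be the trivial $\F\Sy_d$-module. By Nakaoka \cite{Nak}, $\bigoplus_d H_*(\Sy_d;\F_2)$ is a polynomial algebra whose generators include the nonzero classes of $H_0(\Sy_1)$ and $H_1(\Sy_2)$. The $a$-th power of the second class is not divisible by the first. Dually, the restriction $H^a(\Sy_{2a};\F) \to H^a(\Sy_{2a-1};\F)$ is not injective. By \eqref{les}, $\E^a(\mathbf{1}_{2a},1) \neq 0$.

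The element $X_d$ acts on $\mathbf{1}_d$ as $d-1$, so Lemma \ref{rules}(2) applies to $\mathbf{1}_d$ whenever $n$ is odd. With Lemma \ref{rules}(5), this gives for odd $n$
\[
\E^q(\mathbf{1}_d,n) \neq 0 \ \Longrightarrow \ \E^{q+1}(\mathbf{1}_{d+1},n+2) \neq 0.
\]
Apply this $a+b-2$ times, and then apply Lemma \ref{rules}(2) once. The result is $\E^q(\mathbf{1}_{q+a}, q+b) \neq 0$ for $q = 2a+b-2 = \kappa(a,b)$. Lemma \ref{rules}(1) finishes this case.

\medskip
\emph{Case $p \geqslant 5$.} Assume $a \geqslant b$. Put
\[
N = a+b-p+1, \quad y_0 = \min\{b-1, \lfloor N/2 \rfloor\}, \quad x_0 = N - y_0, \quad r = a-x_0, \quad s = b-y_0.
\]
Then $r+s = p-1$, $s \geqslant 1$ and $x_0 \geqslant y_0 \geqslant 0$. Either $s = 1$, or else $x_0 \leqslant y_0+1$ and so $r \geqslant s-1$. In both cases $r \geqslant 2$. For $x, y \geqslant 0$ put $q(x,y) = rs+sx+ry$. It follows from \eqref{kappa} that
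\begin{equation} \label{optimal}
\kappa(r+x,s+y) = q(x,y) \quad \text{if } |x-y| \leqslant 1, \text{ or if } s = 1 \text{ and } x \geqslant y.
\end{equation}
In particular $\kappa(a,b) = q(x_0,y_0)$.

Let $\Lambda$ be the set of partitions with at most $s+1$ rows and with $\lambda_1 - \lambda_{s+1} \leqslant r = p - (s+1)$. The simple modules $D^\lambda$ with $\lambda \in \Lambda$ are the completely splittable modules of Kleshchev \cite{K} and Mathieu \cite{M}. Those authors show that
\[
\Res D^\lambda \cong \bigoplus D^\nu,
\]
summed over the $\nu \in \Lambda$ obtained by removing a node from $\lambda$. The sum of all transpositions acts on $D^\lambda$ by the sum of the residues of $\lambda$. So $X_d$ acts on $D^\nu$ by the residue of the removed node.

For $\lambda \in \Lambda$, the numbers $\lambda_i - i$ with $1 \leqslant i \leqslant s+1$ are distinct modulo $p$. Think of them as beads on $\mathbb{Z}/p$. Adding a node of residue $j$ moves a bead from $j-1$ to $j$, and such a move gives an element of $\Lambda$ exactly when $j$ is vacant. Say that $\lambda$ has \emph{type} $c$ if its beads are $c, c+1, \ldots, c+s$. In that case $E_j D^\lambda = 0$ for all $j \neq c$.

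For given $x, y \geqslant 0$, write
\[
q = q(x,y), \quad d = q+r+x, \quad n = q+s+y, \quad c = d-n-1,
\]
and consider the statement
\[
P(x,y): \quad \E^q(D^\lambda,n) \neq 0 \text{ for some } \lambda \in \Lambda \text{ of size } d \text{ and type } c.
\]
Lemma \ref{rectangle} gives $P(0,0)$, with $\lambda = (r^{s+1})$. We prove two implications. In both we repeatedly add a node together with a column by Lemma \ref{rules}(3), and the excluded residue is then always $d-n = c+1$.

\smallskip
\emph{$P(x,y)$ implies $P(x,y+1)$.} Move the bead at $c+s$ forward $r$ times. The added nodes have residues $c+s+1, \ldots, c+p-1$, and none of these equals $c+1$. We reach $\lambda'$ of size $d+r$ and type $c-1$, with $\E^{q+r}(D^{\lambda'},n+r) \neq 0$. As $E_c D^{\lambda'} = 0$, Lemma \ref{rules}(2) gives $\E^{q+r}(D^{\lambda'},n+r+1) \neq 0$. This is $P(x,y+1)$.

\smallskip
\emph{If $q = \kappa(r+x,s+y)$, then $P(x,y)$ implies $P(x+1,y)$.} Move each bead forward once, starting with the bead at $c+s$. The added nodes have residues $c+s+1, c+s, \ldots, c+1$. We reach $\lambda'$ of size $d+s+1$ and type $c+1$; let $A = D^{\lambda'}$. Lemma \ref{rules}(3) applies to the first $s$ nodes and gives $\E^{q+s}(\Res A,n+s) \neq 0$. By Lemma \ref{rules}(4), either $\E^{q+s}(A,n+s) \neq 0$, which is $P(x+1,y)$, or $\E^{q+s+1}(A,n+s+1) \neq 0$.

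Assume the latter. For $1 \leqslant j \leqslant p-1$ we have $E_{c+1-j}A = 0$, so Lemma \ref{rules}(2) lets us pass from $n+s+j$ to $n+s+j+1$ columns. Hence $\E^{q+s+1}(A,n+s+p) \neq 0$. By Lemmas \ref{rules}(1) and \ref{numerics}(1),
\[
q+s+1 \geqslant \kappa(r+x, \, s+y+p-1) \geqslant q+p-1 = q+r+s.
\]
This contradicts $r \geqslant 2$.

\smallskip
Now follow the path
\[
(0,0), (1,0), (1,1), (2,1), \ldots, (y_0,y_0), (y_0+1,y_0), \ldots, (x_0,y_0).
\]
By \eqref{optimal}, every step is covered by one of the two implications. So $P(x_0,y_0)$ holds, and Lemma \ref{rules}(1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chess}]
Vanishing is Proposition \ref{vanishing}. For nonvanishing we may assume $a \geqslant 1$. The case $q = \kappa(a,b)$ is Proposition \ref{nonvanishing} if $b \geqslant 1$, and is $H(0;a,0) = \F$ if $b = 0$. Lemma \ref{raise} gives all larger $q$.
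\end{proof}

\begin{corollary} \label{torsion}
Let $p$ be a prime and $e = e(\F_p)$. Let $a, b \geqslant 2$ with $a+b > e$, and put $q = \kappa_e(a,b)$. Then $\widetilde{H}_{q-1}(M_{q+a,q+b};\mathbb{Z})$ is finite of order divisible by $p$.
\end{corollary}

\begin{proof}
The group is finite because $q < ab = \kappa_\infty(a,b)$. Over $\F_p$, the homology of $M_{q+a,q+b}$ is nonzero in degree $q-1$ and zero in degree $q-2$. The claim follows by universal coefficients.
\end{proof}

For example, $\widetilde{H}_4(M_{7,8};\mathbb{Z})$, the unknown entry of \cite[Table 1.2]{SW}, has 2-torsion. Similarly, $\widetilde{H}_6(M_{9,11};\mathbb{Z})$ has 5-torsion.

\section{Local cohomology}

Here we deduce statements (1)--(5) of Theorem \ref{main}. We return to the ring $\mk$ and put $e = e(\mk)$. The following results are known.

\begin{enumerate}
\item[(F1)] $\Sigma_N V$ is filtered for $N \gg 0$. There is a complex $0 \to V \to F^0 \to F^1 \to \cdots$ with torsion cohomology, in which each $F^j$ is filtered and $F^j = 0$ for $j > \gd(V)$. See \cite[Theorem A]{N} and \cite[Theorem 1.3]{L}.
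\item[(F2)] If $F$ is filtered and $T$ is torsion, then $\Ext^i(T,F) = 0$ and $\Hm^i(F) = 0$ for $i \geqslant 0$. Also $H_i(F) = 0$ and $\Hm^i(T) = 0$ for $i \geqslant 1$. See \cite[Theorems C and E]{LR}. Consequently, any bounded complex $0 \to V \to F^0 \to F^1 \to \cdots$ with filtered $F^j$ and torsion cohomology has cohomology $\Hm^0(V)$ at $V$ and $\Hm^{j+1}(V)$ at $F^j$.
\item[(F3)] For $\FI$-modules, $\delta(V) \leqslant \gd(V)$, and the stable degree of an extension is the larger of the stable degrees of its two ends. If $V$ is not torsion and $N \geqslant 1$, then the cokernel of $V \to \Sigma_N V$ has stable degree less than $\delta(V)$. Also $\Hm^i(V) = 0$ for $i > \max\{0, \delta(V)+1\}$. See \cite[Proposition 2.9 and Theorem 2.10]{CMNR}.
\end{enumerate}

Until the proof of Theorem \ref{main}, we take $G$ to be trivial. Form the complexes $C_{d,n}$ over $\mk$. As $n$ varies they make up a complex $K_d^\bullet$ of $\FI$-modules, with $(K_d^j)_n$ the degree $d-j$ part of $C_{d,n}$. Sorting placements by their occupied rows shows that $K_d^j$ is a direct sum of $\binom{d}{j}$ copies of the projective module $\tC(d-j,-)$. Let
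\[
T_d = \ker (K_d^0 \to K_d^1) \subseteq \tC(d,-).
\]

\begin{lemma} \label{test}
For $j \geqslant 1$ one has $\Hm^{j+1}(T_d)_n \cong H_{d-j}(C_{d,n})$. This group is zero unless $0 \leqslant d-j \leqslant n$ and $\kappa_e(j, n-d+j) \leqslant d-j$.
\end{lemma}

\begin{proof}
Put $q = d-j$, and suppose that $0 \leqslant q \leqslant n$ and $q < \kappa_e(d-q,n-q)$. The last inequality persists when $q$ is replaced by $q-1$. Let $\F$ be $\mathbb{Q}$, or $\F_p$ for a prime $p$ that is not invertible in $\mk$. Then $e(\F) \geqslant e$, so by Proposition \ref{vanishing} the homology over $\F$ vanishes in degrees $q$ and $q-1$. Hence the integral homology in these degrees is finite, of order invertible in $\mk$. By universal coefficients, $H_q(C_{d,n}) = 0$ over $\mk$.

In particular, $H^j(K_d^\bullet)$ is torsion for $j \geqslant 1$. The isomorphism now follows from (F2).
\end{proof}

The next lemma says that, up to torsion, the modules $T_d$ account for the top stable degree of any module.

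\begin{lemma} \label{generate}
Let $U$ be a torsionless $\FI$-module with $\delta(U) = d \geqslant 0$. Then for some $m$ there are a submodule $T' \subseteq T_d^{\oplus m}$ with torsion quotient, and a map $T' \to U$ whose cokernel has stable degree less than $d$.
\end{lemma}

\begin{proof}
We first claim that $\Hom(T_d,F') = 0$ if $F'$ is filtered and $\gd(F') < d$. The cone of $T_d \to K_d^\bullet$ has torsion cohomology, and $K_d^\bullet$ consists of projective modules. By (F2), $\Hom(T_d,F')$ is therefore the cokernel of $\Hom(K_d^1,F') \to \Hom(K_d^0,F')$. Up to signs, this is the sum of the $d$ maps $F'_{d-1} \to F'_d$ given by the order preserving injections. Its cokernel is $H_0(F')_d = 0$.

Embed $U$ in $F = \Sigma_N U$ with $N \gg 0$. Then $F$ is filtered, $\gd(F) = d$, and $Q = F/U$ has $\delta(Q) < d$. Choose $\varphi: \tC(d,-)^{\oplus m} \to F$ surjective in degree $d$. For $N' \gg 0$, the claim shows that the composite
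\[
T_d^{\oplus m} \xrightarrow{\ \varphi \ } F \to Q \to \Sigma_{N'} Q
\]
is zero. The last map has torsion kernel, so $T' = T_d^{\oplus m} \cap \varphi^{-1}(U)$ has torsion quotient in $T_d^{\oplus m}$.

The cokernel of $\varphi$ is generated in degrees less than $d$, and $\tC(d,-)/T_d$ embeds in $K_d^1$. By (F3), $F/\varphi(T')$ has stable degree less than $d$. So does its submodule $U/\varphi(T')$.
\end{proof}

\begin{proposition} \label{stable}
Let $U$ be an $\FI$-module with $\delta(U) \leqslant d$, and let $i \geqslant 1$. Then $h^{i+1}(U) \leqslant \beta_e(d,i)$.
\end{proposition}

\begin{proof}
Fix $n > \beta_e(d,i)$. We first check that
\begin{equation} \label{testzero}
\Hm^{j+1}(T_{d'})_n = 0 \quad \text{for all } j \geqslant i \text{ and } 0 \leqslant d' \leqslant d.
\end{equation}
This is clear if $d' < j$. Otherwise $i \leqslant d$, and the definition of $\beta_e$ gives
\[
\kappa_e(j, n-d'+j) \geqslant \kappa_e(i,n-d+i) > d-i \geqslant d'-j.
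\]
So Lemma \ref{test} applies.

We now show that $\Hm^{j+1}(U)_n = 0$ for all $j \geqslant i$ and all $U$ with $\delta(U) \leqslant d$. We use descending induction on $j$, the cases $j > d$ being covered by (F3). For fixed $j$ we use ascending induction on $d' = \delta(U)$.

By (F2) we may assume that $U$ is torsionless and nonzero. Take the map $T' \to U$ of Lemma \ref{generate}, with kernel $L$ and image $I$. By \eqref{testzero} and (F2), $\Hm^{j+1}(T')_n = 0$. Since $\delta(L) \leqslant d$, the induction on $j$ gives $\Hm^{j+2}(L)_n = 0$. Hence $\Hm^{j+1}(I)_n = 0$. The induction on $d'$ gives $\Hm^{j+1}(U/I)_n = 0$. Therefore $\Hm^{j+1}(U)_n = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)--(5)]
Let $G$ be arbitrary again. Restriction along $\FI \subseteq \FI_G$ is exact and commutes with shifts. It preserves finite generation, generating degrees, torsion modules and filtered modules. By (F1) and (F2), it also preserves $h^i$ and $\delta$. Thus (3) follows from Proposition \ref{stable}.

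(1) Choose an exact sequence $0 \to W \to P \to V \to 0$ with $P$ projective and $\gd(P) = \gd(V)$. Then $\delta(W) \leqslant \gd(V)$, and $\Hm^i(V) \cong \Hm^{i+1}(W)$ for $i \geqslant 0$. Now apply (3) to $W$.

(2) There is a submodule $V' \subseteq V$ such that $V/V'$ is filtered, and either $V' = 0$ or $\gd(V') < \hd_1(V')$; see \cite[Corollary 3.4]{LY} and the proof of \cite[Theorem 2.4]{L}. By (F2), $V$ and $V'$ have the same local cohomology and the same $\hd_1$. So we may assume $\gd(V) < \hd_1(V)$. The module $W$ above then satisfies $\gd(W) \leqslant \hd_1(V)$, and we apply (1) to it.

(4) The ring $\mk$ has a residue field $\F$ with $e(\F) = e$. Indeed, if $e = \infty$, then every residue field has characteristic 0. Otherwise, minimality forces $e$ to be 4 or an odd prime, and we take the quotient by a maximal ideal containing $e$.

Form $K_d^\bullet$ over $\F$. Regard it as a complex of filtered $\C$-modules over $\mk$, through $\mk \to \F$ and the forgetful functor $\FI_G \to \FI$. Let $T$, $V$ and $Y$ be the kernel, image and cokernel of $K_d^0 \to K_d^1$. Then $\delta(T)$ and $\gd(V)$ are at most $d$. So is $\hd_1(Y)$, since $H_1(Y) \subseteq H_0(V)$. For $i \geqslant 1$, (F2) gives
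\[
\Hm^{i-1}(Y)_n \cong \Hm^i(V)_n \cong \Hm^{i+1}(T)_n \cong \widetilde{H}_{d-i-1}(M_{d,n};\F).
\]
By Theorem \ref{chess}, each of these three modules has top degree exactly $\beta_e(d,i)$. Since $\beta_e(d,1) = 2d-2$, the bounds (1)--(3) force $\delta(T) = \gd(V) = \hd_1(Y) = d$.

(5) By Lemma \ref{numerics}, $\beta_e(d,i) + i$ is nonincreasing in $i$. So (1) gives $h^i(V) + i \leqslant N+t$ and $h^i(V) \leqslant N$ for all $i$. By \cite[Theorem F]{LR}, $\hd_s(V) \leqslant s + \max_i \{h^i(V)+i\}$ for $s \geqslant 1$, and $\Sigma_n V$ is filtered for $n > \max_i h^i(V)$. This proves the first two claims. Finally, the complex in (F1) is exact in degrees $n > N$. Over a field, the dimensions of a filtered module are given by one polynomial in all degrees $n \geqslant 0$, and the last claim follows.
\end{proof}

\section{Injective dimension}

It remains to prove Theorem \ref{main}(6). Let $\mk$ be a field of characteristic 0. Filtered modules are then projective, and finitely generated projective modules are injective \cite{SS, GL}.

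We view $\mk G_n$ as a $\C$-module concentrated in degree $n$, and recall its Koszul resolution $Q_\bullet$. The value of $Q_j$ at $m$ is spanned by the pairs $(\alpha, J)$, where $\alpha \in \C(n,m)$ and $J$ is an oriented $j$-element subset of the complement of the image of $\alpha$. The differential is the simplicial boundary in $J$. A nonempty simplex is acyclic, so $Q_\bullet$ resolves $\mk G_n$.

Let $G_j \subseteq G_{n+j}$ act on the last $j$ letters, and let $\sgn$ be its character inflated from the sign of $\Sy_j$. Then $Q_j \cong \tC(n+j,-) \otimes_{\mk G_j} \sgn$. Hence $Q_j$ is projective, and $\Hom(Q_j,V)$ is the subspace of $V_{n+j}$ on which $G_j$ acts by $\sgn$.

\begin{lemma} \label{koszul}
Let $V \neq 0$ and let $X$ be a torsion module. Then $\Ext^j(X,V) = 0$ for $j > \gd(V)$.
\end{lemma}

\begin{proof}
The composition factors of $X$ are direct summands of the modules $\mk G_n$, so we may take $X = \mk G_n$. Put $d = \gd(V)$. Choose an exact sequence $0 \to W \to P \to V \to 0$, where $P$ is a direct sum of modules $\tC(m,-)$ with $m \leqslant d$. As $P$ is injective, $\Ext^j(X,V) \cong \Ext^{j+1}(X,W)$. This is a subquotient of $\Hom(Q_{j+1},W) \subseteq \Hom(Q_{j+1},P)$.

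Since $j+1 \geqslant d+2$, every morphism in $\C(m,n+j+1)$ misses two of the last $j+1$ letters. It is therefore fixed by a transposition in $G_{j+1}$. Hence $\Hom(Q_{j+1},P) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(6)]
Let $V \neq 0$, $d = \gd(V)$ and $j > d$. We must show that $\Ext^j(X,V) = 0$ for every finitely generated $X$. Take the complex $0 \to V \to F^0 \to \cdots \to F^d \to 0$ of (F1), and choose $N$ such that it is exact in degrees above $N$.

The submodule $X' = \bigoplus_{n > N} X_n$ has a projective resolution by modules generated in degrees above $N$. Thus $V \to F^\bullet$ induces an isomorphism on $\Ext^\bullet(X',-)$. Each $F^i$ is injective, so
\[
\Ext^j(X',V) \cong H^j(\Hom(X',F^\bullet)) = 0.
\]
By Lemma \ref{koszul}, $\Ext^j(X/X',V) = 0$ as well. Therefore $\Ext^j(X,V) = 0$.

For equality, let $V$ be the character $\sgn$ of $G_d$, concentrated in degree $d$, and take $n = 0$ in the Koszul resolution. Then $\Hom(Q_j,V)$ is $\mk$ for $j = d$ and is zero otherwise. Hence $\Ext^d(\mk G_0,V) \neq 0$, and $\id(V) = d = \gd(V)$.
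\end{proof}

\end{document}
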